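\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bs}{\bm s}

\title[Central values of $GL(2)\times GL(3)$ $L$-functions]
{The First Moment of Central Values of $GL(2)\times GL(3)$ Rankin-Selberg $L$-functions by Contour Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic Hecke cusp form for $SL_2(\Z)$ whose weight is divisible by $4$. We give a simpler proof of Q.~Pi's formula for the twisted first moment of $L(1/2,f\otimes\phi)$ over Hecke-Maass cusp forms $\phi$ for $SL_3(\Z)$, with the same error term and a longer range of twists. All Kloosterman terms in the Kuznetsov formula are disposed of by contour shifts, the relation $\Gamma(z+1)=z\Gamma(z)$ and the trivial bound for Kloosterman sums.
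\end{abstract}
\maketitle

\section{Introduction}

The central values in a family of twists may suffice to identify the form being twisted. Luo and Ramakrishnan \cite{LR1997} proved this for quadratic twists of a holomorphic newform, and versions for Rankin-Selberg twists followed (\cite{Lu1999}, \cite{GHS2009}, \cite{Liu2010}). The usual tool is a twisted first moment. Pi \cite{Pi2018} evaluated such a moment for $L(1/2,f\otimes\phi)$, with $f$ fixed on $GL(2)$ and $\phi$ varying on $GL(3)$, and deduced that these values do not all vanish and that they determine $f$. Our purpose is to simplify the proof of that moment formula.

The statement requires some notation.
\begin{itemize}
\item Langlands parameters are triples $\bmu=(\mu_1,\mu_2,\mu_3)\in\C^3$ with sum zero, on which the Weyl group $W$ acts by permutations. Put $3\nu_1=\mu_1-\mu_2$, $3\nu_2=\mu_2-\mu_3$, $3\nu_3=\mu_3-\mu_1$ and $x_j=\frac{3\pi}{2}\nu_j$.

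\item Let $\bmu^0$, with $|\re\mu^0_j|\le\frac12$ and $T=\|\bmu^0\|$ large, be in generic position in the sense of \cite{BB2020}:
\begin{equation}\label{generic}
|\mu_j^0|\asymp|\nu_j^0|\asymp T\qquad(1\le j\le3).
\end{equation}
Fix $0<\theta<1$ and $A_0>0$, and let $M=T^\theta$. With $\psi(\bmu)=\exp(\mu_1^2+\mu_2^2+\mu_3^2)$, the test function is
\[
h(\bmu)=P(\bmu)^2\Big(\sum_{w\in W}\psi\Big(\frac{w(\bmu)-\bmu^0}{M}\Big)\Big)^2,\quad
P(\bmu)=\prod_{0\le n\le A_0}\prod_{j=1}^3\frac{\nu_j^2-(\frac{1+2n}{3})^2}{|\nu_j^0|^2}.
\]

\item With $d\bmu=d\mu_1d\mu_2$ and $\spec(\bmu)=\prod_j3\nu_j\tan x_j$, write
\[
\Delta(H)=\frac1{192\pi^5}\iint_{\re\bmu=0}H(\bmu)\spec(\bmu)\,d\bmu .
\]
For a weight $k$ let
\[
\gamma_s(\bmu)=(2\pi)^{-6s}\prod_{j=1}^3\frac{\Gamma(\frac k2+s+\mu_j)}{\Gamma(\frac k2-s-\mu_j)},\qquad
M_k(h)=\Delta(h)+\Delta(h\gamma_0).
\]
\end{itemize}

\begin{thm}\label{main}
Let $f$ be a normalized holomorphic Hecke cusp form of weight $k\equiv0\bmod4$ for $SL_2(\Z)$, with eigenvalues $\lambda_f(n)$. For every $\epsilon>0$ and every positive integer $p\le T^{1-\epsilon}$,
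\begin{equation}\label{formula}
\sum_\phi\frac{h(\bmu_\phi)}{\mathcal N_\phi}A_\phi(p,p)L(1/2,f\otimes\phi)
=\frac{\lambda_f(p)}{p^{3/2}}M_k(h)+O_{k,\epsilon}\big(p^{\frac7{32}+\epsilon}T^{\frac52+\epsilon}M^2\big).
\end{equation}
The sum is over a Hecke basis of Maass cusp forms for $SL_3(\Z)$, with Hecke eigenvalues $A_\phi$ and the normalizing factors $\mathcal N_\phi$ of Section \ref{forms}.
\end{thm}

Implied constants may also depend on $\theta$, $A_0$ and the constants in \eqref{generic}. Theorem \ref{main} contains \cite[Theorem 1.1]{Pi2018}, which is \eqref{formula} for $T\gg p^{3+7/16+\epsilon}$. That paper displays only the condition on $\mu_j^0$ in \eqref{generic}, but the condition on $\nu_j^0$ belongs to its setting as well. It is assumed in \cite{BB2020} and \cite{HLZ2017}, from which the test function and the truncation lemmas are taken, and it underlies the estimate $\Delta(h)\asymp T^3M^2$ used there. When some $\nu_j^0$ vanishes, $h$ is not even defined.

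The proof in \cite{Pi2018} applies the Kuznetsov formula and quotes two lemmas of Blomer and Buttcane \cite[Lemmas 8 and 9]{BB2020}, which rest on an analysis of oscillatory Bessel integrals. These remove two of the three Kloosterman terms. For the third, one opens the Kloosterman sum, subdivides dyadically, applies the $GL(2)$ Voronoi formula and estimates the resulting Hankel transform. Maiti and Mallesham \cite{MM2021} take the same route for a related moment.

We use neither those lemmas nor Voronoi summation, and we need no subconvexity bound. In the troublesome term, the argument $y$ of the integral transform is at most the length of the approximate functional equation, about $T^3$, whatever $p$ may be. This lies just outside the range $|y|\le T^{3-\epsilon}$ in which \cite{BB2020} shows the transform to be negligible. But a difference equation for the kernel shows that, for a slowly varying test function, the transform is negligible almost up to $(TM)^3$. A second difference equation, which is Lagrange's interpolation formula, handles the long Weyl element. After that every sum is estimated by absolute values.

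Several ingredients have antecedents. Identity \eqref{rec6} below is a form, for Mellin transforms, of the difference equation in the spectral variable known for Whittaker functions (\cite{Ba2003}, \cite{DE2015}); for recurrences in the Mellin variables alone, developed for use in Kuznetsov formulas, see \cite{ST2019}. Oscillation of the $w_4$ kernel in $\bmu$ is exploited in \cite{HLZ2017}, by partial integration, and the above bound for $y$ appears in substance in \cite{MM2021}. Giving the test function zeros to permit contour shifts is a device of \cite{BB2020}. Linn \cite{Lin2026} also uses zeros to cancel poles of gamma factors, and uses an unbalanced approximate functional equation, as we do, to keep the oscillating dual sum out of the critical range.

Section 2 collects the standard facts that we quote and proves the bounds for the integral transforms. Section 3 deduces Theorem \ref{main}.

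\section{Preliminaries}

\subsection{Automorphic forms for $SL(3,\Z)$}\label{forms}
The spectral side of the Kuznetsov formula has three parts (see \cite[\S3.1]{BB2020} and \cite[\S2]{HLZ2017}).
\begin{itemize}
\item The Hecke-Maass cusp forms $\phi$, arithmetically normalized, each counted with weight $1/\mathcal N_\phi$, where $\mathcal N_\phi=\|\phi\|^2\prod_j\cos x_j$.
\item The minimal Eisenstein series, with $\re\bmu=0$ and $A(1,n)=\sum_{d_1d_2d_3=n}\prod_jd_j^{-\mu_j}$. The measure is $d\bmu/(24(2\pi i)^2\mathcal N)$, where $\mathcal N=\frac1{16}\prod_j|\zeta(1+3\nu_j)|^2$.
\item The maximal Eisenstein series attached to a Hecke-Maass cusp form $g$ for $SL_2(\Z)$ and $u\in i\mathbb R$, with $\bmu=(u+it_g,u-it_g,-2u)$ and $A(1,n)=\sum_{d_1d_2=n}\lambda_g(d_1)d_1^{-u}d_2^{2u}$. For each $g$ the measure is $du/(2\pi i\mathcal N)$, where $\mathcal N=8L(1,\mathrm{Ad}^2g)|L(1+3u,g)|^2$.
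\end{itemize}
From now on $\phi$ may be of any of these types, and $\int\cdots d\phi$ denotes integration against the total measure. We always have $|\re\mu_j|\le\frac12$ and
\begin{equation}\label{trivial}
\overline{A_\phi(n_2,n_1)}=A_\phi(n_1,n_2)\ll n_1n_2 .
\end{equation}
For Eisenstein series, the bound $\lambda_g(n)\ll n^{7/64+\epsilon}$ of \cite{KS2003} and the standard lower bounds for $L$-functions on the line $\re s=1$ give (see \cite[\S\S2.2, 2.3]{HLZ2017})
\begin{equation}\label{eis}
A_\phi(p,p)\ll p^{\frac7{32}+\epsilon},\qquad 1/\mathcal N\ll(1+\|\bmu_\phi\|)^\epsilon .
\end{equation}
The measure $d\phi$ has polynomial growth: $\int(1+\|\bmu_\phi\|)^{-C}d\phi<\infty$ for some $C$. For cusp forms this follows from Weyl's law and $\mathcal N_\phi\asymp\operatorname{Res}_{s=1}L(s,\phi\otimes\phi^\vee)\gg(1+\|\bmu_\phi\|)^{-3}$; see \cite[\S1]{Bl2013}.

\subsection{The Kuznetsov trace formula}
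We quote Buttcane's formula \cite[Theorems 2--4]{Bu2016} as stated in \cite[\S3]{BB2020}, with one pair of indices equal to $(p,p)$. Let $H$ be $W$-invariant, holomorphic and rapidly decreasing in $|\re\mu_j|<1$, and zero whenever some $3\nu_j=\pm1$. Then
\begin{equation}\label{kuz}
\int H(\bmu_\phi)A_\phi(n_1,n_2)A_\phi(p,p)\,d\phi=\delta_{n_1,p}\delta_{n_2,p}\Delta(H)+\Sigma_4+\Sigma_5+\Sigma_l,
\end{equation}
where
\begin{align*}
\Sigma_4&=\sum_{\eta=\pm1}\sum_{\substack{D_2\mid D_1\\pD_1=n_1D_2^2}}
\frac{\tilde S(-\eta n_2,p,p;D_2,D_1)}{D_1D_2}\Phi_{w_4}\Big(\frac{\eta p^2n_2}{D_1D_2}\Big),\\
\Sigma_5&=\sum_{\eta=\pm1}\sum_{\substack{D_1\mid D_2\\pD_2=n_2D_1^2}}
\frac{\tilde S(\eta n_1,p,p;D_1,D_2)}{D_1D_2}\Phi_{w_5}\Big(\frac{\eta p^2n_1}{D_1D_2}\Big),\\
\Sigma_l&=\sum_{\eta_1,\eta_2=\pm1}\sum_{D_1,D_2}
\frac{S(\eta_2n_2,\eta_1n_1,p,p;D_1,D_2)}{D_1D_2}
\Phi_{w_l}\Big(-\frac{\eta_2pn_2D_2}{D_1^2},-\frac{\eta_1pn_1D_1}{D_2^2}\Big).
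\end{align*}
Of the Kloosterman sums we need only the bounds obtained by counting their terms:
\begin{equation}\label{kloos}
|\tilde S|\le D_1D_2,\qquad|S|\le(D_1D_2)^2 .
\end{equation}
The transforms $\Phi_{w_4}(y)$, $\Phi_{w_5}(y)$ and $\Phi_{w_l}(y_1,y_2)$ are the integrals over $\re\bmu=0$ of $H(\bmu)\spec(\bmu)\,d\bmu$ against $K_{w_4}(y;\bmu)$, $K_{w_4}(-y;-\bmu)$ and $K_{w_l}(y_1,y_2;\bmu)$ respectively. We give these kernels up to constant factors, which depend at most on the signs of the arguments. First,
\[
K_{w_4}(y;\bmu)=\int_{(1/12)}|\pi^3y|^{-s}\Bigg(\prod_{j=1}^3\frac{\Gamma(\frac{s-\mu_j}2)}{\Gamma(\frac{1-s+\mu_j}2)}
+i\operatorname{sgn}(y)\prod_{j=1}^3\frac{\Gamma(\frac{1+s-\mu_j}2)}{\Gamma(\frac{2-s+\mu_j}2)}\Bigg)ds .
\]
Next, with $\bs=(s_1,s_2)$, $\alpha_j=s_1-\mu_j$ and $\beta_j=s_2+\mu_j$,
\begin{equation}\label{Kl}
K_{w_l}(y_1,y_2;\bmu)=\iint|4\pi^2y_1|^{-s_1}|4\pi^2y_2|^{-s_2}
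\frac{\prod_j\Gamma(\alpha_j)\Gamma(\beta_j)}{\Gamma(s_1+s_2)}\,S^{\pm\pm}\,d\bs,
\end{equation}
where the signs are those of $y_1,y_2$ and
\begin{align*}
S^{++}&=\cos x_1\cos x_2\cos x_3,&
S^{+-}&=\frac{\cos x_2}{\sin x_1\sin x_3}\,\frac{\sin\pi\alpha_1\sin\pi\beta_2\sin\pi\beta_3}{\sin\pi(s_1+s_2)},\\
S^{--}&=\frac{\cos x_3\sin\pi\alpha_2\sin\pi\beta_2}{\sin x_1\sin x_2},&
S^{-+}&=\frac{\cos x_1}{\sin x_2\sin x_3}\,\frac{\sin\pi\alpha_1\sin\pi\alpha_2\sin\pi\beta_3}{\sin\pi(s_1+s_2)}.
\end{align*}
The contours in \eqref{Kl} are of Barnes type. We take each to follow $\re s_i=\frac14$ for $|\im s_i|\le2\|\bmu\|+1$ and $\re s_i=-\frac14$ beyond, with horizontal joins.

Sources differ on the sign of $\bmu_\phi$. This does not matter here, since \eqref{generic} holds for $-\bmu^0$ too, so that our bounds for the transforms apply equally to $H(-\bmu)$.

\subsection{The test functions and their transforms}
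Let $\rho=\rho(\bmu)$ be the distance from $\bmu$ to the orbit $W\bmu^0$. We work with $\re\bmu$ bounded. Call $\bmu$ \emph{near} if $\rho\le c_0T$ and \emph{far} otherwise, where $c_0>0$ is a constant so small that
\[
|\im\mu_j|\asymp|\im\nu_j|\asymp T\qquad\text{at near points.}
\]
Since $\theta<1$, for any fixed $c,B>0$ we have
\begin{equation}\label{far}
e^{-c\rho^2/M^2}\ll(T+\|\bmu\|)^{-B}\qquad\text{at far points.}
\end{equation}

Let $R$ be a large integer. We say that a function $F$ has \emph{size} $X$ if
\begin{itemize}
\item it is holomorphic in the tube $|\re\mu_j|<R$, and vanishes there to order at least $R$ along each hyperplane $3\nu_j=n$, $n\in\Z$;
\item $F\ll Xe^{-c\rho^2/M^2}$ in that tube, for some fixed $c>0$.
\end{itemize}
Then $\iint_{\re\bmu=0}|F\,d\bmu|\ll XM^2$. We call $F$ \emph{flat} if moreover its derivatives of each order $m$ are $O_m(XM^{-m}e^{-c\rho^2/M^2})$. The function $h$ satisfies these estimates with $X=1$; Lemma \ref{zeros} will supply the zeros. Put
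\[
\omega_1=(\tfrac23,-\tfrac13,-\tfrac13),\quad\omega_2=(-\tfrac13,\tfrac23,-\tfrac13),\quad\omega_3=(-\tfrac13,-\tfrac13,\tfrac23).
\]

\begin{lemma}\label{rules}
Let $F$ have size $X$. With $R-1$ in place of $R$, the following hold.
\begin{enumerate}
\item[(i)] $F(\bmu\pm\omega_j)$ and $(\tan x_j)^{\pm1}F$ have size $X$, $\mu_jF$ has size $XT$, and $F/\nu_j$ has size $X/T$. All of them are flat if $F$ is.
\item[(ii)] If $F$ is flat, then $F(\bmu+\omega_i)-F(\bmu+\omega_j)$ is flat of size $X/M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translation by $\omega_j$ permutes the hyperplanes and changes $\rho$ by $O(1)$. This gives the first claim, and (ii) follows by integrating the gradient along a segment. The multipliers in (i) have at most simple poles, all on the hyperplanes, so the products are holomorphic. The bounds are clear at near points, where $\tan x_j$ is exponentially close to $\pm i$. At far points, Cauchy's formula on circles avoiding the poles bounds each product and its derivatives by $O(X(1+\|\bmu\|)e^{-c\rho^2/(2M^2)})$. By \eqref{far} this suffices, after decreasing $c$.
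\end{proof}

We apply Lemma \ref{rules} a bounded number of times, and always take $R$ large enough in terms of the exponents $a,a_1,a_2$ below. Note that if $H$ has size $1$, then $H\spec$ has size $T^3$, and is flat if $H$ is.

\begin{lemma}\label{w4}
Let $H$ have size $1$. Put $U=TM$ if $H$ is flat, and $U=T$ in general. For fixed $a\ge0$ and all real $y\ne0$,
\[
\Phi_{w_4}(y),\ \Phi_{w_5}(y)\ll T^5\big(|y|^{1/3}/U\big)^a .
\]
\end{lemma}
\begin{proof}
The substitution $\bmu\mapsto-\bmu$ reduces $\Phi_{w_5}$ to $\Phi_{w_4}$. With $z=s-\mu_j$, the duplication and reflection formulas turn the two gamma quotients in $K_{w_4}$ into $2^{1-z}\pi^{-1/2}\Gamma(z)$ times $\cos\frac{\pi z}2$ and $\sin\frac{\pi z}2$. Hence $\Phi_{w_4}(y)$ is a linear combination of the eight integrals
\begin{equation}\label{mellin4}
\int_{(1/12)}|8\pi^3y|^{-s}\widehat F(s)\,ds,\qquad
\widehat F(s)=\iint_{\re\bmu=0}F(\bmu)\kappa(s,\bmu)\,d\bmu,
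\end{equation}
where $F=H\spec$ and
\[
\kappa(s,\bmu)=\prod_{j=1}^3\Gamma(s-\mu_j)e^{\pi i\eta_j(s-\mu_j)/2},\qquad\eta_j=\pm1 .
\]
For $\re\bmu=0$ and $\frac1{12}\le\re s\le\frac5{12}$, Stirling's formula gives $\kappa\ll\prod_j(1+|s-\mu_j|)^{\re s-1/2}$. So for any $F$ of size $X$, the function $\widehat F$ tends to zero at infinity in this strip, and by H\"older's inequality $\int_{(1/12)}|\widehat F(s)\,ds|\ll XM^2$.

Two of the three signs agree, say $\eta_1=\eta_2$. As $\kappa(s+\frac13,\bmu-\omega_j)=i\eta_j(s-\mu_j)\kappa(s,\bmu)$, we have
\begin{equation}\label{rec4}
\kappa(s,\bmu)=\frac{\kappa(s+\frac13,\bmu-\omega_1)-\kappa(s+\frac13,\bmu-\omega_2)}{i\eta_1(\mu_2-\mu_1)} .
\end{equation}
Let $\re s>0$ and $F_1=F/(i\eta_1(\mu_2-\mu_1))$. Insert \eqref{rec4} into $\widehat F(s)$ and move the contour in the $j$-th term to $\re\bmu=\omega_j$. The arguments of the gamma functions keep positive real parts, so no pole is met, and
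\[
\widehat F(s)=\widehat{F^*}(s+\tfrac13),\qquad F^*(\bmu)=F_1(\bmu+\omega_1)-F_1(\bmu+\omega_2).
\]
By Lemma \ref{rules}, passing from $F$ to $F^*$ divides the size by $U$ and preserves flatness.

Doing this $n$ times continues $\widehat F$ holomorphically to $\re s>-n/3$. Moving the line in \eqref{mellin4} to $\re s=\frac1{12}-\frac n3$, we obtain
\[
\Phi_{w_4}(y)\ll T^3M^2U^{-n}|y|^{\frac n3-\frac1{12}}\le T^5\big(|y|^{1/3}/U\big)^{n-\frac14}.
\]
Take $n=0$ if $|y|^{1/3}\ge U$, and $n=\lceil a\rceil+1$ otherwise.
\end{proof}

\begin{lemma}\label{wl}
Let $H$ have size $1$, and put $\mathcal Y_1=|y_1^2y_2|^{1/3}$, $\mathcal Y_2=|y_1y_2^2|^{1/3}$. For fixed $a_1,a_2\ge2$ and all real $y_1,y_2\neq0$,
\[
\Phi_{w_l}(y_1,y_2)\ll T^8(\mathcal Y_1/T^2)^{a_1}(\mathcal Y_2/T^2)^{a_2}.
\]
\end{lemma}
\begin{proof}
In $S^{\pm\pm}$ write $1/\sin x_j=\cot x_j/\cos x_j$, and absorb the cotangents into $H\spec$. This gives a function $F$ of size $T^3$. Now let $\kappa(\bs,\bmu)$ be what remains of the integrand of \eqref{Kl}, without the powers of $4\pi^2y_i$, and put $\widehat F(\bs)=\iint_{\re\bmu=0}F\kappa\,d\bmu$ for $\re s_1,\re s_2>0$.

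\emph{Convergence.} For $\re\bmu=0$ the kernel has no exponential growth \cite[\S3.3]{BB2020}. Indeed, the exponential factor in Stirling's formula is $\exp(\frac\pi2\sum_{i<j}e_ie_j|u_i-u_j|)$, where $(u_1,\dots,u_5)=\im(\mu_1,\mu_2,\mu_3,s_1,-s_2)$ and $e_i=1$ except at two indices, where $e_i=-1$. For $S^{++},S^{+-},S^{-+},S^{--}$ these indices are $\{4,5\},\{1,4\},\{3,5\},\{1,3\}$. Since $\sum e_i=1$, each gap between consecutive points $u_i$ is counted with a weight $m(1-m)\le0$, $m\in\Z$. Thus
\begin{equation}\label{bounded}
\kappa(\bs,\bmu)\ll1\qquad(\re\bmu=0,\ \re s_1=\re s_2=\tfrac14),
\end{equation}
and on the Barnes contours $\kappa\ll(1+\|\bmu\|)^{O(1)}|s_1s_2|^{-5/4}$. By dominated convergence we may insert a Gaussian, which allows us to straighten the contours and interchange the integrals:
\begin{equation}\label{mellin6}
\Phi_{w_l}(y_1,y_2)=\lim_{\delta\to0^+}\int_{(1/4)}\int_{(1/4)}|4\pi^2y_1|^{-s_1}|4\pi^2y_2|^{-s_2}\widehat F(\bs)e^{\delta(s_1^2+s_2^2)}d\bs .
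\end{equation}

\emph{The difference equation.} Let $\bm v_1=(\frac23,\frac13)$ and $\bm v_2=(\frac13,\frac23)$. The substitution $(\bs,\bmu)\mapsto(\bs+\bm v_1,\bmu+\omega_j)$ adds $1$ to $\beta_j$, to $s_1+s_2$ and to $\alpha_i$ for $i\ne j$. It fixes the other $\alpha_i,\beta_i$, and moves two of the $x_i$ by $\pm\pi/2$. Therefore
\[
\kappa(\bs+\bm v_1,\bmu+\omega_j)=\tau_j(\bmu)\,\frac{(s_2+\mu_j)\prod_{i\ne j}(s_1-\mu_i)}{s_1+s_2}\,\kappa(\bs,\bmu),
\]
where $\tau_j$ is, up to sign, a product of two factors $(\tan x_i)^{\pm1}$. Let $\ell$ be a fixed polynomial of degree $0$ or $1$. Lagrange's formula for $\ell(z)(s_2+z)$, with nodes $\mu_1,\mu_2,\mu_3$ and evaluated at $z=s_1$, gives
\begin{equation}\label{rec6}
\ell(s_1)\kappa(\bs,\bmu)=\sum_{j=1}^3r_j(\bmu)\kappa(\bs+\bm v_1,\bmu+\omega_j),\qquad
r_j=\frac{\ell(\mu_j)}{\tau_j\prod_{i\ne j}(\mu_j-\mu_i)} .
\end{equation}
Integrate against $F$, with $\re s_1,\re s_2>0$ and $s_1+s_2\notin\Z$, and move the $j$-th contour to $\re\bmu=-\omega_j$. Again the gamma functions have arguments of positive real part, and the poles of $1/\cos x_i$ are cancelled by zeros of $r_jF$. We get
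\begin{equation}\label{step}
\ell(s_1)\widehat F(\bs)=\widehat{F^*}(\bs+\bm v_1),\qquad F^*(\bmu)=\sum_j(r_jF)(\bmu-\omega_j).
\end{equation}
By Lemma \ref{rules}, this step multiplies the size by $T^{\deg\ell-2}$. Exchanging the roles of $(s_1,\bmu)$ and $(s_2,-\bmu)$ gives a step of the same kind with $\ell(s_2)$ and $\bm v_2$.

\emph{Continuation.} For fixed $B>0$ and $R$ large, $\widehat F$ continues holomorphically to $-B<\re s_1,\re s_2<\frac12$, with at most exponential growth in closed subtubes. For $S^{++}$ and $S^{--}$ this follows by iterating \eqref{step} with $\ell=1$. For $S^{+-}$, the sines cancel the poles of $\Gamma(\alpha_1)\Gamma(\beta_2)\Gamma(\beta_3)$ and turn $1/\Gamma(s_1+s_2)$ into $\Gamma(1-s_1-s_2)/\pi$. It then suffices to move the contour to $\re\bmu=3B\omega_1$, which raises the real parts of $\alpha_2,\alpha_3,\beta_1$ by at least $B$. For $S^{-+}$ move it to $\re\bmu=-3B\omega_3$.

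\emph{The bound.} Perform $b_1\ge2$ steps with $\bm v_1$ and $b_2\ge2$ steps with $\bm v_2$. In two steps of each kind take $\ell$ monic and linear, with constant term undoing the earlier shifts; in the others take $\ell=1$. The result is
\[
s_1^2s_2^2\,\widehat F(\bs)=\widehat{F^\sharp}(\bs+b_1\bm v_1+b_2\bm v_2),\qquad F^\sharp\text{ of size }T^{7-2b_1-2b_2}.
\]
Move the contours in \eqref{mellin6} to $\re\bs=(\frac14,\frac14)-b_1\bm v_1-b_2\bm v_2$. There $|s_1s_2|^{-2}$ is integrable, so \eqref{bounded} and $|y_1y_2|=\mathcal Y_1\mathcal Y_2$ give
\[
\Phi_{w_l}(y_1,y_2)\ll T^6M^2(\mathcal Y_1/T^2)^{b_1-\frac14}(\mathcal Y_2/T^2)^{b_2-\frac14}.
\]
Take $b_i=2$ if $\mathcal Y_i\ge T^2$, and $b_i=\lceil a_i\rceil+1$ otherwise.
\end{proof}

\subsection{Rankin-Selberg $L$-functions}
For $\re s$ large, put
\[
L(s,f\otimes\phi)=\sum_{m_1,m_2\ge1}\frac{\lambda_f(m_2)A_\phi(m_2,m_1)}{(m_1^2m_2)^s},
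\]
and define $L(s,f\otimes\phi^\vee)$ with $A_\phi(m_1,m_2)$ instead. Recall that $\lambda_f(n)\ll n^\epsilon$. For Eisenstein series, $L(s,f\otimes\phi)$ equals $\prod_jL(s-\mu_j,f)$ or $L(s+2u,f)L(s-u,f\otimes g)$. In all three cases it is entire and of polynomial growth in vertical strips (see \cite[Chapter 12]{Go2006} and \cite[Chapter 5]{IK2004}). The root number is $i^{3k}=1$, and the functional equation reads
\begin{equation}\label{fe}
L(\tfrac12-s,f\otimes\phi)=\gamma_s(\bmu_\phi)L(\tfrac12+s,f\otimes\phi^\vee).
\end{equation}
For Eisenstein series we use the convexity bound
\begin{equation}\label{convex}
L(1/2,f\otimes\phi)\ll(1+\|\bmu_\phi\|)^{\frac32+\epsilon}.
\end{equation}
It is uniform in $g$ because $\sum_{n\le x}|\lambda_g(n)|^2\ll t_g^\epsilon x$; see \cite[Chapter 8]{Iw2002}.

\subsection{The approximate functional equation}
We choose a form in which the first term has no gamma factors.

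\begin{lemma}\label{afe}
For $Y,\sigma>0$,
\[
L(\tfrac12,f\otimes\phi)=\frac1{2\pi i}\int_{(\sigma)}\Big(Y^sL(\tfrac12+s,f\otimes\phi)+Y^{-s}\gamma_s(\bmu_\phi)L(\tfrac12+s,f\otimes\phi^\vee)\Big)e^{s^2}\frac{ds}s .
\]
\end{lemma}
\begin{proof}
Move the first term to $\re s=-\sigma$, replace $s$ by $-s$ and apply \eqref{fe}.
\end{proof}

The test functions are thus $h$ and $h\gamma_s$. A negligible change gives them the zeros required above.

\begin{lemma}\label{zeros}
Fix $R$ and $\sigma\ge1$. For $\re s=\sigma$ and $|s|\le T^{1/2}$ there is an entire $W$-invariant function $Q$ such that, uniformly in $s$, the function $hQ$ is flat of size $1$, the function $h\gamma_sQ$ has size $T^{6\sigma}$, and
\begin{equation}\label{close}
h(Q-1)\ll_B(T+\|\bmu\|)^{-B}\qquad(|\re\mu_j|\le\tfrac12)
\end{equation}
for every $B>0$.
\end{lemma}
\begin{proof}
Take
\[
q(z)=\prod_{|n|\le2R}\big(1-e^{(z-n)^2}\big)^R,\qquad Q(\bmu)=\prod_{j=1}^3q(3\nu_j)\,q(s+\mu_j).
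\]
As $q$ is even, $Q$ is $W$-invariant. In the tube $|\re\mu_j|<R$ it has the required zeros and cancels the poles of $\gamma_s$. The function $Q-1$ and its derivatives are bounded there, and exponentially small in $T$ at near points. With \eqref{far} this proves the claims about $h$. At near points, Stirling's formula gives
\[
\gamma_s(\bmu)\ll\prod_jT^{2\sigma+2\re\mu_j}=T^{6\sigma}.
\]
At far points $\gamma_sQ\ll(T+\|\bmu\|)^{O(1)}$, and \eqref{far} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

Decreasing $\epsilon$ strengthens the theorem, so assume $\epsilon<\theta$. Set
\[
Y=T^{3+\epsilon},\qquad\sigma=26/\epsilon .
\]
For $\re s=\sigma$ define $\mathcal R_1(s)$ and $\mathcal R_2(s)$ by
\begin{align}
\int h(\bmu_\phi)A_\phi(p,p)L(\tfrac12+s,f\otimes\phi)\,d\phi
&=\frac{\lambda_f(p)}{p^{3/2+3s}}\Delta(h)+\mathcal R_1(s),\label{R1}\\
\int(h\gamma_s)(\bmu_\phi)A_\phi(p,p)L(\tfrac12+s,f\otimes\phi^\vee)\,d\phi
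&=\frac{\lambda_f(p)}{p^{3/2+3s}}\Delta(h\gamma_s)+\mathcal R_2(s).\label{R2}
\end{align}
By \eqref{trivial} and Stirling's formula, the Dirichlet series here converge absolutely and are $O(1)$, and
\begin{equation}\label{crude}
A_\phi(p,p)\ll T^2,\qquad\gamma_s(\bmu)\ll(|s|+\|\bmu\|)^{6\sigma}\quad(|\re\mu_j|\le\tfrac12).
\end{equation}
As $d\phi$ has polynomial growth, we may interchange sums and integrals freely.

Let $\mathcal A$ be the left side of \eqref{formula}, and $\mathcal E$ the corresponding integral over the Eisenstein series. Lemma \ref{afe} gives $\mathcal A=\mathcal D+\mathcal R-\mathcal E$, where
\begin{align*}
\mathcal D&=\frac1{2\pi i}\int_{(\sigma)}\frac{\lambda_f(p)}{p^{3/2+3s}}\big(Y^s\Delta(h)+Y^{-s}\Delta(h\gamma_s)\big)e^{s^2}\frac{ds}s,\\
\mathcal R&=\frac1{2\pi i}\int_{(\sigma)}\big(Y^s\mathcal R_1(s)+Y^{-s}\mathcal R_2(s)\big)e^{s^2}\frac{ds}s .
\end{align*}
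The theorem is a consequence of the estimates \eqref{E}, \eqref{D} and \eqref{R} below.

\subsection{The continuous spectrum}
Far points contribute $O(1)$ by \eqref{far}. At near points, \eqref{eis} and \eqref{convex} show that the integrand, including $1/\mathcal N$, is $O(p^{\frac7{32}+\epsilon}T^{\frac32+\epsilon}e^{-c\rho^2/M^2})$. For the minimal series the Gaussian has integral $O(M^2)$. For the maximal series, the integral over $u$ gives a factor $O(M)$ and the sum over $g$ a factor $O(TM)$. Indeed, by Weyl's law $\#\{g:t_g\le x\}=x^2/12+O(x\log x)$ (see \cite[Chapter 11]{Iw2002}), an interval of length $M$ at height $O(T)$ contains $O(TM)$ of the $t_g$. Hence, as in \cite{Pi2018},
\begin{equation}\label{E}
\mathcal E\ll p^{\frac7{32}+\epsilon}T^{\frac52+\epsilon}M^2 .
\end{equation}

\subsection{The diagonal term}
Move the line in $\mathcal D$ to $\re s=-\frac12$. The only pole is at $s=0$, with residue $\lambda_f(p)p^{-3/2}M_k(h)$. On the new line, for $\re\bmu=0$, we have $\gamma_s(\bmu)\ll\prod_j(1+|s+\mu_j|)^{-1}$, which is $O(|s|^3T^{-3})$ at near points. Thus $\Delta(h\gamma_s)\ll|s|^3M^2$, while $\Delta(h)\ll T^3M^2$. The remaining integral is $O(|\lambda_f(p)|(Y^{-1/2}T^3+Y^{1/2})M^2)$, and so
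\begin{equation}\label{D}
\mathcal D=\frac{\lambda_f(p)}{p^{3/2}}M_k(h)+O(T^{\frac32+\epsilon}M^2).
\end{equation}

\subsection{The other geometric terms}
Let $H$ be $W$-invariant of size $1$. Put $V=T^{1+\epsilon}$ if $H$ is flat, and $V=T$ in general. Then $V\le U$ in Lemma \ref{w4}, and $V\le T^2/p$. We claim that for fixed $a\ge3$, and for $N$ equal to either $n_1n_2^2$ or $n_1^2n_2$,
\begin{equation}\label{off}
|\Sigma_4|+|\Sigma_5|+|\Sigma_l|\ll T^8N^2\big(N^{1/3}/V\big)^a .
\end{equation}
The bounds \eqref{kloos} and Lemmas \ref{w4} and \ref{wl} are symmetric in the indices $1$ and $2$, so we may suppose $N=n_1n_2^2$.

In $\Sigma_5$ put $D=D_2/D_1$. Then $pD=n_2D_1$, so the integer $D$ determines $D_1,D_2$, and the argument of $\Phi_{w_5}$ is $\pm N/D^3$. By Lemma \ref{w4},
\[
\Sigma_5\ll T^5\sum_{D\ge1}\Big(\frac{N^{1/3}}{DV}\Big)^a .
\]
In $\Sigma_4$, the modulus $D_1$ determines $D_2$, and the argument $y$ satisfies $y^2=p^3N/D_1^3$. By Lemma \ref{w4} with exponent $2a$,
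\[
\Sigma_4\ll T^5\sum_{D_1\ge1}\Big(\frac{pN^{1/3}}{D_1T^2}\Big)^a .
\]
In $\Sigma_l$ we have $\mathcal Y_1=pN^{1/3}/D_1$ and $\mathcal Y_2^3=p^3n_1^2n_2/D_2^3\le T^6N^2/D_2^3$. By Lemma \ref{wl} with exponents $a$ and $3$,
\[
\Sigma_l\ll T^8\sum_{D_1,D_2\ge1}D_1D_2\Big(\frac{pN^{1/3}}{D_1T^2}\Big)^a\frac{N^2}{D_2^3}.
\]
The three series converge, which proves \eqref{off}.

Take $a=3\sigma-9$. As $V\le T^2$, the right side of \eqref{off} is at most $T^{26}N^{\sigma-1}V^{-3\sigma}$. Apply \eqref{kuz} with $(n_1,n_2)=(m_2,m_1)$ and $N=m_1^2m_2$, multiply by $\lambda_f(m_2)N^{-1/2-s}$, and sum over $m_1,m_2$. Since $\sum|\lambda_f(m_2)|(m_1^2m_2)^{-3/2}<\infty$, we find for $\re s=\sigma$ that
\begin{equation}\label{moment}
\int H(\bmu_\phi)A_\phi(p,p)L(\tfrac12+s,f\otimes\phi)\,d\phi
=\frac{\lambda_f(p)}{p^{3/2+3s}}\Delta(H)+O(T^{26}V^{-3\sigma}).
\end{equation}
Taking $(n_1,n_2)=(m_1,m_2)$ gives the same formula for $L(\frac12+s,f\otimes\phi^\vee)$.

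Suppose $|s|\le T^{1/2}$, and let $Q$ be as in Lemma \ref{zeros}. Use \eqref{moment} with the flat function $H=hQ$, and its dual version with $H=T^{-6\sigma}h\gamma_sQ$. By \eqref{close} and \eqref{crude}, deleting $Q$ changes the spectral integrals and the terms $\Delta$ by less than any power of $T^{-1}$. Comparison with \eqref{R1} and \eqref{R2} yields
\begin{align*}
Y^s\mathcal R_1(s)&\ll T^{(3+\epsilon)\sigma}\,T^{26-3(1+\epsilon)\sigma}=T^{26-2\epsilon\sigma}\le1,\\
Y^{-s}\mathcal R_2(s)&\ll T^{-(3+\epsilon)\sigma}\,T^{6\sigma}\,T^{26-3\sigma}=T^{26-\epsilon\sigma}=1 .
\end{align*}
For $|s|>T^{1/2}$, both quantities are $O(|s|^{O(1)})$ directly from \eqref{R1}--\eqref{crude}. In view of the factor $e^{s^2}$ we conclude that
\begin{equation}\label{R}
\mathcal R\ll1 .
\end{equation}
This completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{GHS2009}

\bibitem[Ba2003]{Ba2003}
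O. Babelon, \emph{Equations in dual variables for Whittaker functions}, Lett. Math. Phys. 65, 2003; arXiv:math-ph/0307037.

\bibitem[Bl2013]{Bl2013}
V. Blomer, \emph{Applications of the Kuznetsov formula on $GL(3)$}, Invent. Math. 194, 673--729, 2013.

\bibitem[BB2020]{BB2020}
V. Blomer and J. Buttcane, \emph{On the subconvexity problem for $L$-functions on $GL(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 53, 2020; arXiv:1504.02667.

\bibitem[Bu2016]{Bu2016}
J. Buttcane, \emph{The spectral Kuznetsov formula on $SL(3)$}, Trans. Amer. Math. Soc. 368, 2016; arXiv:1411.7802.

\bibitem[DE2015]{DE2015}
J. F. van Diejen and E. Emsiz, \emph{Difference equation for the Heckman-Opdam hypergeometric function and its confluent Whittaker limit}, Adv. Math. 285, 2015; arXiv:1411.0463.

\bibitem[GHS2009]{GHS2009}
S. Ganguly, J. Hoffstein and J. Sengupta, \emph{Determining modular forms on $SL_2(\Z)$ by central values of convolution $L$-functions}, Math. Ann. 345, 843--857, 2009.

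\bibitem[Go2006]{Go2006}
D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\mathbb R)$}, Cambridge University Press, 2006.

\bibitem[HLZ2017]{HLZ2017}
B. Huang, S. Liu and Z. Xu, \emph{Mollification and non-vanishing of automorphic $L$-functions on $GL(3)$}, arXiv:1704.00314, 2017.

\bibitem[Iw2002]{Iw2002}
H. Iwaniec, \emph{Spectral methods of automorphic forms}, second edition, Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

\bibitem[IK2004]{IK2004}
H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloquium Publications 53, American Mathematical Society, 2004.

\bibitem[KS2003]{KS2003}
H. Kim and P. Sarnak, \emph{Appendix: Refined estimates towards the Ramanujan and Selberg conjectures}, J. Amer. Math. Soc. 16, 175--181, 2003.

\bibitem[Lin2026]{Lin2026}
J. Linn, \emph{Symmetric square $L$-functions on $GL_3$}, arXiv:2606.19959, 2026.

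\bibitem[Liu2010]{Liu2010}
S. C. Liu, \emph{Determination of $GL(3)$ cusp forms by central values of $GL(3)\times GL(2)$ $L$-functions}, Int. Math. Res. Notices 2010 (21), 4025--4041, 2010.

\bibitem[Lu1999]{Lu1999}
W. Luo, \emph{Special $L$-values of Rankin-Selberg convolutions}, Math. Ann. 314, 591--600, 1999.

\bibitem[LR1997]{LR1997}
W. Luo and D. Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. 130, 371--398, 1997.

\bibitem[MM2021]{MM2021}
G. Maiti and K. Mallesham, \emph{Simultaneous non-vanishing of central values of $GL(2)\times GL(3)$ and $GL(3)$ $L$-functions}, arXiv:2108.03985, 2021.

\bibitem[Pi2018]{Pi2018}
Q. Pi, \emph{Central values of $GL(2)\times GL(3)$ Rankin-Selberg $L$-functions with applications}, arXiv:1805.02071, 2018.

\bibitem[ST2019]{ST2019}
E. Stade and T. Trinh, \emph{Recurrence relations for Mellin transforms of $GL(n,\mathbb R)$ Whittaker functions}, arXiv:1812.11681.

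\end{thebibliography}
\end{document}
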